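\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DC}{D_{\mathrm{Con}}}
\newcommand{\DI}{D_{\mathrm{Con}}^{\mathrm{Inv}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The M\"uller--Gross--Eisert Concentration Conjecture for\\ Quantum States of Fixed Mean Energy}
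\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much can a Lipschitz function fluctuate on the set of unit vectors $\psi\in\CC^n$ with a prescribed expectation value $\langle H\psi,\psi\rangle=E$? M\"uller, Gross and Eisert conjectured that the worst functions are the coordinates in an eigenbasis of $H$. We prove this, up to a necessary universal factor, for every Hermitian $H$ and every energy $E$. More strongly, after an explicit rescaling of the coordinates, this set satisfies an intrinsic Gaussian isoperimetric inequality with a universal constant. We also determine, up to a universal factor, the concentration rate of functions which do not depend on the global phase. For non-interacting spins at a fixed energy density below the mean this rate is $n/\log n$, although general Lipschitz functions do not concentrate at all.
\end{abstract}

\section{Introduction}

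\subsection{A Conjecture of M\"uller--Gross--Eisert}

Let $H=\diag(E_1,\ldots,E_n)$ be a Hermitian operator on $\CC^n$, written in an eigenbasis, and let $\min_i E_i<E<\max_i E_i$. The \emph{mean energy ensemble} lives on
\[
M_E:=\{\psi\in\CC^n\;;\;|\psi|=1,\ \langle H\psi,\psi\rangle=E\}.
\]
We discard the null set of points with $H\psi=E\psi$, so that $M_E$ is a smooth manifold of real dimension $2n-2$. Two probability measures on $M_E$ are in use. One is the normalized surface measure $\sigma_E$, as in \cite{MGE}. The other is the uniform measure on the sphere conditioned on the energy, as in \cite{BHH,Fine,WWB}. We call it $\nu_E$; its density with respect to $\sigma_E$ is proportional to $|(H-E)\psi|^{-1}$. Throughout, $\P$ is either of the two. Both are invariant under changing the phases of the coordinates, so the average state is diagonal:
\[
\rho:=\E\,\psi\psi^*=\diag(\rho_1,\ldots,\rho_n),\qquad \rho_i=\E|\psi_i|^2 .
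\]

Let $\DC$ be the least $D$ such that
\begin{equation}\label{eq:con}
\P(|f-\E f|>t)\le 2\exp(-t^2/D)\qquad\forall t>0
\end{equation}
for all $f:M_E\to\R$ which are $1$-Lipschitz in the Euclidean distance. Since $\re\psi_i$ has variance $\rho_i/2$, we have $\DC\ge\frac14\|\rho\|$, where $\|\rho\|=\max_i\rho_i$. M\"uller, Gross and Eisert \cite[Section III]{MGE} conjectured that no $1$-Lipschitz function ``concentrates less'' than the ``most-spread out'' of the coordinate functions, and verified this for the variance of linear functions. Their formulation is informal. In quantitative terms it reads
\begin{equation}\label{eq:conj}
\DC\le C\|\rho\| .
\end{equation}
Here and below, $c,C,c_1,\ldots$ are positive universal constants whose values may change from line to line, and $A\simeq B$ means $cB\le A\le CB$.

\begin{rem*}
A constant factor must be allowed, even if one compares only variances. On the torus $M_E=\{|\psi_1|^2=|\psi_2|^2=1/2\}$, the function $f=\re(\psi_1+\psi_2)/\sqrt2$ has the same variance as the coordinates. Near a point where $f>0$ and $\re\psi_1\ne\re\psi_2$, no chord or tangent of $M_E$ is parallel to $(1,1)$. Adding a small positive bump there keeps $f$ $1$-Lipschitz and increases its variance.
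\end{rem*}

The conjecture was proposed as a route to an open problem on many-body systems. For non-interacting spins, it is shown in \cite{MGE} that $1/\DC$ grows at most like $n^p$ with an energy-dependent $p<1$. It is asked there whether such a rate is attained.

\subsection{Previously Known Results}

On the whole sphere, L\'evy's lemma gives (\ref{eq:con}) with $D\simeq1/n$. On $M_E$, the best estimate we know of is the original one \cite[Theorem 1]{MGE}:
\begin{equation}\label{eq:MGE}
\sigma_E(|f-\mathrm{med}\,f|>t)\le a\,n^{3/2}\exp\Big(-\kappa n\big(t-\tfrac1{4n}\big)^2+2\eps\sqrt n\Big).
\end{equation}
The parameters $a,\kappa,\eps$ depend on the spectrum, and $E$ may not be too close to the mean eigenvalue. Even when these parameters are of order one, (\ref{eq:MGE}) is informative only from $t\simeq n^{-1/4}$ on, whereas (\ref{eq:conj}) predicts fluctuations of order $n^{-1/2}$.

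More is known about the occupation numbers $|\psi_i|^2$. Their typical sizes were found by Fine \cite{Fine} and in \cite{MGE}. Fine observed that a macroscopic weight may condense on the ground state, a transition recently studied by White, Winer and Bernstein \cite{WWB}. Under $\nu_E$ the occupation numbers are uniformly distributed in a polytope, to which the maximum entropy method of Barvinok and Hartigan \cite{BH} applies; see also \cite{GV}.

A bound of the form (\ref{eq:conj}) was proved by Teufel, Tumulka and Vogel \cite{TTV} for the GAP measures, which impose no exact energy constraint. For log-concave measures, the principle that linear functions are extremal is expressed by the recently established Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}) and its log-Sobolev counterpart \cite{OAI}. Neither result applies to $M_E$, and neither is used below.

\subsection{Simplified Main Results}

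\begin{thm}[Simplified Main Theorem]\label{thm:intro}
For all $H$ and $E$, and for both $\P=\sigma_E$ and $\P=\nu_E$,
\[
\DC\simeq\|\rho\| .
\]
Moreover, every bounded locally Lipschitz $f:M_E\to\R$ satisfies
\begin{equation}\label{eq:LSI}
\Ent(f^2):=\E f^2\log\frac{f^2}{\E f^2}\le C\|\rho\|\,\E|\nabla f|^2 ,
\end{equation}
where $\nabla$ is the gradient along $M_E$. In particular, (\ref{eq:con}) holds with $D=C\|\rho\|$ even if $f$ is only $1$-Lipschitz in the geodesic distance.
\end{thm}

The constant is easy to compute from the spectrum. The function $\lambda\mapsto\sum_i\log(1+\lambda(E_i-E))$ is strictly concave on a bounded open interval and tends to $-\infty$ at its endpoints. Let $\lambda$ be its unique critical point, and set
\begin{equation}\label{eq:r}
r_i:=\frac1{n(1+\lambda(E_i-E))},\qquad\text{so that}\qquad\sum_i r_i(E_i-E)=0,\quad\sum_i r_i=1 .
\end{equation}
Up to small corrections, these are the weights appearing in \cite{Fine,MGE}. We order the coordinates so that $r_1\ge\cdots\ge r_n$.

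Physical quantities are \emph{phase-invariant}: $f(e^{i\theta}\psi)=f(\psi)$ for all $\theta\in\R$. Let $\DI$ be the least $D$ such that (\ref{eq:con}) holds for all phase-invariant $1$-Lipschitz $f$. It can be much smaller than $\DC$.

\begin{thm}[Phase-invariant functions]\label{thm:inv}
For all $H$ and $E$, and for both measures, $\rho_i\simeq r_i$ for every $i$, and
\[
\DI\simeq r_2+\min\Big(r_1,\frac{S^2}{r_1}\Big),\qquad\text{where}\quad S^2:=\sum_{i\ge2}(r_i-\bar r)^2,\quad\bar r:=\frac{1-r_1}{n-1}.
\]
\end{thm}

The following examples are verified in Subsection \ref{subsec:examples}.

\begin{example}\label{ex:1}
If each eigenvalue of $H$ has multiplicity at least $d$, then $\DC\le C/d$ at every energy. For the test case $H=\diag(1,2,3)\otimes\mathrm{Id}$ of \cite{MGE}, this replaces (\ref{eq:MGE}) by the optimal bound $2\exp(-cnt^2)$.
\end{example}

\begin{example}\label{ex:2}
Let $0=E_1<E_2\le\cdots\le E_n$ and $E_*:=(\frac1n\sum_{i\ge2}1/E_i)^{-1}$. If $0<E\le(1-\eps)E_*$ and $n\ge16/\eps^2$ for some $\eps\in(0,1)$, then, with constants depending only on $\eps$,
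\[
\DC\simeq1,\qquad\DI\simeq\frac{E}{nE_2+E}.
\]
This covers $k$ non-interacting spins with levels $0$ and $1$, so that $n=2^k$, at energy $E=\alpha k$ with $\alpha\in(0,1/2)$ fixed and $k$ large. For general Lipschitz functions no rate $n^p$ with $p>0$ is attained, as condensation leads one to expect. For phase-invariant functions the optimal rate is $n/\log n$, which exceeds $n^p$ for every $p<1$. This answers the many-body question of \cite{MGE} for this model.
\end{example}

\subsection{Method of Proof}

The substitution $\psi_i=\sqrt{r_i}\,x_i$ turns the cone over $M_E$ into the null cone $\Sigma$ of a \emph{traceless} Hermitian matrix $B$. The linear flow $e^{\tau B}$ then preserves volume and crosses $\Sigma$ orthogonally. We extend functions from $\Sigma$ along this flow and apply the Gaussian isoperimetric inequality in $\CC^n$.

The technique of comparing a product measure with a thin layer around a level set, through integral estimates on the density, is due to Barthe and Milman \cite{BM} for hyperplanes and to Kolesnikov and Milman \cite{KM} for convex level sets. The latter also use an $L^1$ Hardy-type inequality. In those works concentration is transferred, and convexity upgrades it to isoperimetry. Here there is no convexity, and the curvature of $\Sigma$ blows up at its vertex, so we transfer isoperimetry directly. The layer degenerates at the vertex, and we pay for this with a Hardy inequality on $\Sigma$ itself. It is important to work in $L^1$: the conditioned measure may be effectively two-dimensional at the vertex, and then the $L^2$ Hardy inequality fails.

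Section \ref{sec:results} states the isoperimetric results. Section \ref{sec:Hardy} proves the Hardy inequality. Sections \ref{sec:small} and \ref{sec:large} treat small and large sets, respectively, and Section \ref{sec:proofs} returns to $M_E$.

\section{Statement of Results}\label{sec:results}

We identify $\CC^n$ with $\R^{2n}$ and write $x\cdot y=\re\langle x,y\rangle$. Let $\gamma=\pi^{-n}e^{-|z|^2}dz$. Under $\gamma$, the variables $p_i=|z_i|^2$ are independent standard exponentials. For a probability vector $v\in\R^n$ put $\ell_v:=\sum_iv_ip_i$.

Fix a probability vector $u$, and a vector $b\in\R^n$ with
\[
\sum_ib_i=0,\qquad\sum_ib_i^2=1 .
\]
Set $B=\diag(b)$, $U=\diag(u)$ and
\[
Q(z):=Bz\cdot z,\qquad\beta(z):=|Bz|,\qquad h(z):=\ell_u(z)^{1/2},\qquad\Sigma:=\{Q=0,\ \beta>0\}.
\]
Both $\beta$ and $h$ are $1$-Lipschitz, and $\beta^2=\ell_v$ for $v_i=b_i^2$. On the smooth hypersurface $\Sigma$ we consider the probability measures
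\[
\nu:=\frac1q\,\frac{\pi^{-n}e^{-|x|^2}}{2\beta(x)}\,\Haus^{2n-1}|_\Sigma,\qquad\mu:=\frac1Z\,h\,\nu ,
\]
where $q,Z$ are normalizing constants. Thus $\nu$ is $\gamma$ conditioned on $Q=0$. The gradient along $\Sigma$ is denoted by $\nabla_\Sigma$.

\begin{thm}[Main Technical Theorem]\label{thm:cone}
Let $b,u$ be as above and $a\in(0,1/2]$. If $f:\Sigma\to[0,1]$ is locally Lipschitz and
\begin{equation}\label{eq:hyp}
\mu(f=1)\ge a,\qquad\mu(f>0)\le\tfrac32a ,
\end{equation}
then
\[
\int|\nabla_\Sigma f|\,d\mu\ge c\,a\sqrt{\log(1/a)} .
\]
\end{thm}

Define $I(a)=I(1-a)=a\sqrt{\log(1/a)}$ for $a\in[0,1/2]$. A probability measure $P$ on a Riemannian manifold satisfies a \emph{Gaussian isoperimetric inequality with constant $k$} if, for all Borel sets $A$,
\[
P^+(A):=\liminf_{\eps\to0}\frac{P(A_\eps)-P(A)}\eps\ge k\,I(P(A)),
\]
where $A_\eps$ is the open geodesic $\eps$-neighborhood of $A$.

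\begin{thm}[Main Theorem]\label{thm:main}
Let $R=\diag(r_1,\ldots,r_n)$, and let $\psi$ have law $\sigma_E$ or $\nu_E$. Then the law of $\xi:=R^{-1/2}\psi$ on $R^{-1/2}M_E$ satisfies a Gaussian isoperimetric inequality with a universal constant $c$. Consequently, the law of $\psi$ satisfies one with constant $c/\sqrt{r_1}$.
\end{thm}

\section{Properties of the Conditioned Measure}\label{sec:Hardy}

We use two standard facts on log-concave distributions; see \cite[Theorem 5.14]{LV} and \cite{Latala}, respectively.
\begin{itemize}
\item[(F1)] A log-concave density on $\R^k$, $k\le3$, with identity covariance is at most $C$ everywhere and at least $c$ at its mean.
\item[(F2)] If $Y\ge0$ has a log-concave density, then $\Pr(Y\le t\,\E Y)\le Ct$ for all $t>0$.
\end{itemize}

Under $\nu$, the vector $p$ has the log-concave density $q^{-1}e^{-\sum p_i}$ on $\R_+^n\cap b^\perp$. So $q$ is the value at $0$ of the density of $Q$ under $\gamma$. This density is log-concave with mean $0$ and variance $1$, and (F1) gives $q\simeq1$.

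\begin{lem}\label{lem:moment}
For every probability vector $v$, $\int e^{\ell_v/2}d\nu\le C$.
\end{lem}
\begin{proof}
The integral equals $\frac{\tilde q}q\prod_i(1-v_i/2)^{-1}$, where $\tilde q$ is the density at $0$ of $\sum b_ip_i$ when the $p_i$ are independent exponentials of rates $1-v_i/2$. This sum has variance at least $1$, so $\tilde q\le C$ by (F1). The product is at most $2$.
\end{proof}

\subsection{A Hardy-Type Inequality}

\begin{prop}\label{prop:Hardy}
For every bounded locally Lipschitz $f:\Sigma\to\R_+$,
\[
\int f\Big(\frac1\beta+\frac1h\Big)d\mu\le C\int(|\nabla_\Sigma f|+f)\,d\mu .
\]
\end{prop}
\begin{proof}
Put $N=Bz/\beta$ and $m=BN\cdot N\in[-1,1]$. For a vector field $W$ on $\{\beta>0\}$, the field $W^T:=W-(W\cdot N)N$ is tangent to every level set of $Q$. Its divergence on $\Sigma$ with respect to $\nu$ is therefore the restriction of the ambient divergence $\dv_\gamma W^T=\dv W^T-2z\cdot W^T$. On $\Sigma$ we have
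\[
\dv_\gamma(Bz)=2\sum_ib_i-2Q=0 .
\]
Let $V=\diag(v)$ with $v$ a probability vector. Using $Bz\cdot\nabla p_i=2b_ip_i$, we get at $x\in\Sigma$
\begin{equation}\label{eq:div}
\begin{split}
\dv_\nu(Vx)^T&=2-2\ell_v-Bx\cdot\nabla\frac{\sum v_ib_ip_i}{\sum b_i^2p_i}\\
&=2-2\ell_v-2\,VN\cdot N+\frac{2m}\beta\,Vx\cdot N .
\end{split}
\end{equation}

First take $V=B^2$. Then $(B^2x)^T=\beta\nabla_\Sigma\beta$, where $\nabla_\Sigma\beta=BN-mN$ has squared length $s^2:=|BN|^2-m^2$. The right-hand side of (\ref{eq:div}) is $2-2\beta^2-2s^2$, and so
\[
\dv_\nu\nabla_\Sigma\beta=\frac{2-2\beta^2-3s^2}\beta .
\]
Passing from $\nu$ to $\mu$ adds the term
\[
\frac{\nabla_\Sigma\beta\cdot\nabla h}h=\frac{\sum_iu_ip_i(b_i^2-mb_i)}{\beta h^2}\ge-\frac{m^2}{4\beta}.
\]
Write $B$ in a unitary basis whose first vector is $N$. The first row and column show that $m^2+2s^2\le\sum b_i^2=1$. Hence $3s^2+m^2/4\le3/2$, and
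\begin{equation}\label{eq:div-beta}
\dv_\mu\nabla_\Sigma\beta\ge\frac1{2\beta}-2\beta .
\end{equation}

Next take $V=U$, so that $(Ux)^T=h\nabla_\Sigma h$. We have $|Ux\cdot N|\le h$ and $UN\cdot N\le\min(1,h^2/\beta^2)\le h/\beta$. By (\ref{eq:div}),
\begin{equation}\label{eq:div-h}
\dv_\mu\nabla_\Sigma h=\frac1h\dv_\nu(Ux)^T\ge\frac2h-2h-\frac4\beta .
\end{equation}
Both inequalities hold off the null set $\{h=0\}$. The fields $h\nabla_\Sigma\beta$ and $(Ux)^T$ are locally Lipschitz on all of $\Sigma$, so we may integrate by parts against compactly supported Lipschitz functions.

Let $g\ge0$ be bounded and locally Lipschitz, with bounded support and $\int|\nabla_\Sigma g|d\mu<\infty$. Let $\chi_\eps=\min(1,(\beta/\eps-1)_+)$, so that $g\chi_\eps$ has compact support in $\Sigma$. Test (\ref{eq:div-beta}) against $g\chi_\eps$. As $\nabla_\Sigma\chi_\eps\cdot\nabla_\Sigma\beta\ge0$, the cutoff term can be dropped, and letting $\eps\to0$ gives
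\[
\frac12\int\frac g\beta\,d\mu\le\int(|\nabla_\Sigma g|+2\beta g)\,d\mu .
\]
Put $\zeta(t)=\min(1,(2-t)_+)$. Choosing $g=f\zeta(\beta)\zeta(|x|/L)$ and letting $L\to\infty$ yields the required bound on $\int f/\beta\,d\mu$. In particular $1/\beta\in L^1(\mu)$.

Now test (\ref{eq:div-h}) against $g\chi_\eps$. The cutoff term is at most $2\|g\|_\infty\int_{\{\beta\le2\eps\}}\beta^{-1}d\mu$, which tends to $0$. Thus
\[
2\int\frac gh\,d\mu\le\int\Big(|\nabla_\Sigma g|+2hg+\frac{4g}\beta\Big)d\mu .
\]
Choosing $g=f\zeta(h)\zeta(|x|/L)$ and using the first bound completes the proof.
\end{proof}

\subsection{Comparing $\mu$ and $\nu$}

\begin{cor}\label{cor:compare}
We have $Z\simeq1$. For every probability vector $v$, every $t>0$ and every Borel $A\subset\Sigma$,
\begin{equation}\label{eq:tails}
\nu(\ell_v\le t)\le Ct,\qquad\int e^{\ell_v/4}d\mu\le C,
\end{equation}
\begin{equation}\label{eq:compare}
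\mu(A)\le C\nu(A)^{1/2},\qquad\nu(A)\le C\mu(A)^{2/3}.
\end{equation}
\end{cor}
\begin{proof}
Lemma \ref{lem:moment} gives $Z\le C$, and Proposition \ref{prop:Hardy} with $f=1$ gives $1/Z=\int h^{-1}d\mu\le C$. Since $u$ was arbitrary, $\int\ell_v\,d\nu\ge(\int\ell_v^{1/2}d\nu)^2\ge c$ for all $v$, and (F2) gives the first inequality. The second and third follow from Cauchy--Schwarz and Lemma \ref{lem:moment}. For the last, use $\nu(A)\le\nu(h\le t)+Z\mu(A)/t$ with $t=\mu(A)^{1/3}$.
\end{proof}

\section{Transferring Isoperimetry: Small Sets}\label{sec:small}

\subsection{The Normal Flow}

Let $\Omega$ be the set of $z\in\CC^n$ with non-zero components in both the positive and the negative spectral subspace of $B$. For $z\in\Omega$, the function $t\mapsto Q(e^{tB}z)$ has derivative $2\beta(e^{tB}z)^2>0$ and runs from $-\infty$ to $\infty$. Hence
\[
\Sigma\times\R\ni(x,\tau)\mapsto z=e^{\tau B}x\in\Omega
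\]
is a diffeomorphism, and we use $(x,\tau)$ as coordinates on $\Omega$. Its differential is $(w,t)\mapsto e^{\tau B}(w+tBx)$. Since $Bx\perp T_x\Sigma$ and $\det e^{\tau B}=1$, the Jacobian is $\beta(x)$. Writing $\beta,h$ for $\beta(x),h(x)$, we obtain
\begin{equation}\label{eq:J}
d\gamma=2q\beta^2e^{-G}\,d\nu\,d\tau=J\,d\mu\,d\tau,\qquad J:=\frac{2qZ\beta^2e^{-G}}h ,
\end{equation}
where $G(x,\tau):=|e^{\tau B}x|^2-|x|^2$. For a locally Lipschitz $g$ on $\Omega$, the same formula for the differential gives
\begin{equation}\label{eq:grad}
|\nabla g|\le e^{|\tau|}\Big(|\nabla_\Sigma g|+\frac{|\partial_\tau g|}\beta\Big).
\end{equation}

As $Q(x)=0$, we have $G=\sum_i\varphi(2\tau b_i)|x_i|^2$ with $\varphi(t)=e^t-1-t$. For $|t|\le2$ one has $t^2/4\le\varphi(t)\le2t^2$ and $|\varphi'(t)|\le4|t|$. Therefore, for $|\tau|\le1$,
\begin{equation}\label{eq:G}
\tau^2\beta^2\le G\le8\tau^2\beta^2,\qquad|\nabla_\Sigma G|\le C\tau^2\beta,\qquad|\partial_\tau G|\le C|\tau|\beta^2 .
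\end{equation}

The complement of $\Omega$ is a union of two subspaces of real codimension at least $2$, so it is removable for $W^{1,1}$. The Gaussian isoperimetric inequality \cite{Borell,ST} and the co-area formula thus give, for every locally Lipschitz $g:\Omega\to\R_+$ in $L^1(\gamma)$,
\begin{equation}\label{eq:Gauss}
\int|\nabla g|\,d\gamma\ge c\int_0^\infty I(\gamma(g>t))\,dt .
\end{equation}

\subsection{Extension to a Thin Layer}

\begin{prop}\label{prop:small}
There is a universal $a_0\in(0,1/4]$ such that Theorem \ref{thm:cone} holds for $a\le a_0$.
\end{prop}
\begin{proof}
Let $\delta\in(0,1]$, let $\eta(\tau)=\delta^{-2}(\delta-|\tau|)_+$, and define
\[
g(x,\tau):=\frac{f(x)\eta(\tau)}{J(x,\tau)} .
\]
This function is locally Lipschitz on $\Omega$, and $\int g\,d\gamma=\int f\,d\mu\ge a$. By (\ref{eq:J}), Lemma \ref{lem:moment} and (\ref{eq:compare}),
\[
\gamma(g>0)\le C\int_{\{f>0\}}\beta^2d\nu\le C\nu(f>0)^{1/2}\le Ca^{1/3}.
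\]
For $a$ below a universal threshold, (\ref{eq:Gauss}) now gives
\begin{equation}\label{eq:lower}
\int|\nabla g|\,d\gamma\ge c_1a\sqrt{\log(1/a)} .
\end{equation}

For the upper bound, (\ref{eq:G}) shows that when $|\tau|\le\delta$,
\[
|\nabla_\Sigma\log J|\le\frac2\beta+\frac1h+C\delta^2\beta,\qquad|\partial_\tau\log J|\le C\delta\beta^2 .
\]
Since $\int\eta=1$ and $\int|\eta'|=2/\delta$, we deduce from (\ref{eq:J}), (\ref{eq:grad}) and Proposition \ref{prop:Hardy} that
\begin{align*}
\int|\nabla g|\,d\gamma&\le C\int\Big(|\nabla_\Sigma f|+\frac fh+\frac f{\delta\beta}+\delta\beta f\Big)d\mu\\
&\le\frac C\delta\Big(\int|\nabla_\Sigma f|\,d\mu+a\Big)+C\delta\int\beta f\,d\mu .
\end{align*}
Split the last integral at $\beta^2=8\log(1/a)$. By (\ref{eq:hyp}) and the bound $\int e^{\beta^2/4}d\mu\le C$, it is at most $Ca\sqrt{\log(1/a)}$. We may therefore fix a universal $\delta$ for which the last term is at most half of the right-hand side of (\ref{eq:lower}). This leaves
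\[
\int|\nabla_\Sigma f|\,d\mu\ge c\,a\sqrt{\log(1/a)}-a ,
\]
which suffices when $a_0$ is small enough.
\end{proof}

\section{Transferring Isoperimetry: Large Sets}\label{sec:large}

When $a\ge a_0$, the cost of cutting off in $\tau$ can no longer be absorbed by the logarithm. We use instead a layer carrying almost all of $\gamma$, together with the following cutoffs.

\begin{lem}\label{lem:cutoff}
Let $Y=\sum_iw_i|z_i|^2$ with $w\in\R^n\setminus\{0\}$, and suppose that $\gamma(Y\le t)\le\eps$, where $t\in\R$ and $\eps>0$. Then there is a smooth $\chi:\CC^n\to[0,1]$ which vanishes on $\{Y\le t\}$ and satisfies
\[
\gamma(\chi<1)\le2\eps,\qquad\int|\nabla\chi|\,d\gamma\le C\eps^{1/4}.
\]
\end{lem}
\begin{proof}
Normalize $|w|=1$, so that $\Var_\gamma Y=1$. Let $\chi=\phi(Y)$, where $\phi$ increases smoothly from $0$ to $1$ on an interval $[t,t']$ so short that $\gamma(\chi<1)\le2\eps$. By (F1), $\int\phi'(Y)d\gamma\le C$. A standard exponential variable $p$ satisfies $\E\,pF'(p)=\E(p-1)F(p)$. Applying this in each coordinate,
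\[
\int\phi'(Y)|\nabla Y|^2d\gamma=4\sum_i\int w_i^2p_i\phi'(Y)\,d\gamma=4\Cov_\gamma(Y,\chi)\le4\sqrt{2\eps}.
\]
Cauchy--Schwarz concludes the proof.
\end{proof}

\begin{prop}\label{prop:large}
If $f:\Sigma\to[0,1]$ is locally Lipschitz with $\mu(f=0)\ge a_0$ and $\mu(f=1)\ge a_0$, then $\int|\nabla_\Sigma f|\,d\mu\ge c$.
\end{prop}
\begin{proof}
Extend $f$ to $\Omega$ by $F(x,\tau)=f(x)$. Let $A$ be either $\{f=0\}$ or $\{f=1\}$. Then $\nu(A)\ge c$ by (\ref{eq:compare}). By (\ref{eq:tails}) and Lemma \ref{lem:moment}, there is a universal $K$ such that $1/K\le\beta^2\le K$ on a subset of $A$ of $\nu$-measure at least $c/2$. Integrating (\ref{eq:J}) over this subset and $|\tau|\le1$, and using (\ref{eq:G}), we find
\begin{equation}\label{eq:both}
\gamma(F=0)\ge c_1,\qquad\gamma(F=1)\ge c_1 .
\end{equation}

The function $G$ is convex in $\tau$ and vanishes at $\tau=0$. So (\ref{eq:G}) implies $G\ge|\tau|\beta^2$ for $|\tau|\ge1$. For $T\ge1$, (\ref{eq:J}) and (\ref{eq:tails}) then give
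\[
\gamma(|\tau|\ge T)\le4q\int e^{-T\beta^2}d\nu\le\frac CT .
\]
Consequently each of the four sets
\[
\{Q(e^{TB}z)\le0\},\quad\{Q(e^{-TB}z)\ge0\},\quad\{\beta(z)^2\ge T\},\quad\{h(z)^2\le1/T\}
\]
has Gaussian measure at most $C/T$. Indeed, within $\Omega$ the first two are $\{\tau\le-T\}$ and $\{\tau\ge T\}$, and for the other two we use Markov's inequality and (F2). Lemma \ref{lem:cutoff} applies to all four. The product $\chi$ of the resulting cutoffs satisfies
\[
\gamma(\chi<1)\le C/T,\qquad\int|\nabla\chi|\,d\gamma\le CT^{-1/4}.
\]
On $\Omega\cap\{\chi>0\}$ we have $|\tau|\le T$, $\beta(x)^2\le e^{2T}T$ and $h(x)\ge e^{-T}T^{-1/2}$. Thus $J\le CT^{3/2}e^{3T}$ there.

For large $T$, (\ref{eq:both}) shows that $\chi F$ takes each of the values $0$ and $1$ on a set of Gaussian measure at least $c_1/2$. By (\ref{eq:Gauss}), (\ref{eq:J}) and (\ref{eq:grad}),
\[
c_2\le\int|\nabla(\chi F)|\,d\gamma\le CT^{-1/4}+CT^{5/2}e^{4T}\int|\nabla_\Sigma f|\,d\mu ,
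\]
with $c_2$ and $C$ independent of $T$. It remains to choose a large universal $T$.
\end{proof}

\section{Putting Everything Together}\label{sec:proofs}

\subsection{Proofs of the Isoperimetric Theorems}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
If $a\le a_0$, use Proposition \ref{prop:small}. Otherwise (\ref{eq:hyp}) gives $\mu(f=1)\ge a_0$ and $\mu(f=0)\ge1/4$, and Proposition \ref{prop:large} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b$ be the unit vector proportional to $(r_i(E_i-E))_i$. By (\ref{eq:r}), $\sum b_i=0$. Choose $u_i$ proportional to $r_i(E_i-E)^2$ if $\P=\sigma_E$, and $u_i=1/n$ if $\P=\nu_E$.

The linear map $y=R^{1/2}x$ turns $Q$ into a multiple of $\langle(H-E)y,y\rangle$. It sends $\Sigma$ onto the cone $\{y=t\psi\;;\;t>0,\ \psi\in M_E\}$. It also sends the measure $\delta(Q)dx=(2\beta)^{-1}\Haus^{2n-1}$ to a multiple of
\[
\frac{d\Haus^{2n-1}(y)}{|(H-E)y|}\ \propto\ t^{2n-3}\,dt\,\frac{d\sigma_E(\psi)}{|(H-E)\psi|}.
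\]
On this cone,
\[
|x|^2=n\sum_i(1+\lambda(E_i-E))|y_i|^2=nt^2 .
\]
Hence the direction $\psi$ has law $\nu_E$ under $\nu$. The weight $h$ is proportional to $t|(H-E)\psi|$ for the first choice of $u$, and equals $t$ for the second. In both cases $\mu$ becomes a multiple of $t^{2n-2}e^{-nt^2}dt\,d\P(\psi)$. So if $X$ has law $\mu$, we may take
\begin{equation}\label{eq:xi}
\xi=\sqrt n\,X/|X|,
\end{equation}
where $|X|^2$ is independent of $\xi$ and has the Gamma distribution with parameter $n-\frac12$. Since $n\ge2$, we have $\E\sqrt n/|X|\le(n/(n-\frac32))^{1/2}\le2$. For a locally Lipschitz $f$ on $R^{-1/2}M_E$, the function $\tilde f(x)=f(\sqrt nx/|x|)$ therefore satisfies
\begin{equation}\label{eq:radial}
\int|\nabla_\Sigma\tilde f|\,d\mu\le2\,\E|\nabla f(\xi)| .
\end{equation}

Let $P$ be the law of $\xi$, and let $0<P(A)<1$ and $P^+(A)<\infty$. Put $f_\eps=(1-\mathrm{dist}(\cdot,A)/\eps)_+$, so that $\int|\nabla f_\eps|dP\le(P(A_\eps)-P(A))/\eps$. Along a sequence realizing $P^+(A)$ we have $P(A_\eps)\to P(A)$. If $P(A)\le1/2$, then $\tilde f_\eps$ eventually satisfies (\ref{eq:hyp}) with $a=P(A)$. If $P(A)>1/2$, then $1-\tilde f_\eps$ does so with $a=1-P(A_\eps)$. Theorem \ref{thm:cone} and (\ref{eq:radial}) give $P^+(A)\ge cI(P(A))$. The assertion for $\psi$ follows because $R^{1/2}$ is $\sqrt{r_1}$-Lipschitz.
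\end{proof}

\subsection{Proof of Theorem \ref{thm:intro}}

By (\ref{eq:xi}) and Corollary \ref{cor:compare}, $\E|\xi_i|^2=\frac n{n-1/2}\E|X_i|^2\le C$, and for $t\in(0,1]$,
\begin{equation}\label{eq:smallball}
\P(|\xi_i|^2\le t)\le\mu(p_i\le\sqrt t)+\mu(|x|^2\ge n/\sqrt t)\le Ct^{1/4}.
\end{equation}
Thus $\rho_i=r_i\E|\xi_i|^2\simeq r_i$, and in particular $\|\rho\|\simeq r_1$.

A Gaussian isoperimetric inequality with constant $k$ implies $\Ent(f^2)\le Ck^{-2}\E|\nabla f|^2$; see \cite{BaMa,Ledoux}. This implication rests on the co-area formula and needs neither completeness nor a curvature bound. By Herbst's argument \cite{Ledoux}, it gives (\ref{eq:con}) with $D=Ck^{-2}$ for geodesically $1$-Lipschitz functions. So Theorem \ref{thm:main} yields (\ref{eq:LSI}) and (\ref{eq:conj}). The lower bound on $\DC$ was noted in the Introduction. \qed

\subsection{Proof of Theorem \ref{thm:inv}}

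We have just seen that $\rho_i\simeq r_i$. Likewise, $1$-Lipschitz functions of $\xi$ satisfy (\ref{eq:con}) with $D=C$.

\smallskip\noindent\emph{Upper bound.}
Since $\DI\le\DC\le Cr_1$, it suffices to show that $\DI\le C(r_2+S^2/r_1)$ when $r_1>2r_2$. Let $f$ be phase-invariant and $1$-Lipschitz, and extend it to a $1$-Lipschitz function on $\CC^n$. Write $\psi=(\psi_1,\psi')$. The phases of the coordinates are uniform, and independent of each other and of the moduli. Hence $f(\psi)$ has the same law as $f(|\psi_1|,\psi')$. The latter differs by at most $W:=\big||\psi_1|-\sqrt{\rho_1}\big|$ from $f(\sqrt{\rho_1},\psi')$, which is a $\sqrt{r_2}$-Lipschitz function of $\xi$. By the triangle inequality for the subgaussian norm, it remains to bound the tail of $W$.

The relations $\sum r_i|\xi_i|^2=1$ and $\sum|\xi_i|^2=n$ give
\[
|\psi_1|^2=\mathrm{const}-\frac{r_1}{r_1-\bar r}\sum_{i\ge2}(r_i-\bar r)|\xi_i|^2 .
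\]
This quadratic form in $\xi$ has Hilbert--Schmidt norm at most $CS$ and operator norm at most $2r_2$. Adamczak \cite{Adamczak} proved that the Hanson--Wright inequality holds, with universal constants, for any centered random vector whose $1$-Lipschitz functions satisfy (\ref{eq:con}) with $D=C$. Here it reads
\[
\P\big(\big||\psi_1|^2-\rho_1\big|>y\big)\le2\exp\big(-c\min(y^2/S^2,\,y/r_2)\big).
\]
If $W>t$, then $||\psi_1|^2-\rho_1|>\max(t\sqrt{\rho_1},t^2)$. Therefore
\[
\P(W>t)\le2\exp\big(-ct^2\min(r_1/S^2,\,1/r_2)\big),
\]
as required.

\smallskip\noindent\emph{Lower bound.}
We test two phase-invariant functions with Lipschitz constant at most $\sqrt2$. The first is $|\psi_1+\psi_2|$. For $s\ge s'\ge0$, the quantity $|s+s'e^{i\theta}|$ is at least $s+s'/2$ if $\cos\theta\ge\frac12$, and at most $s$ if $\cos\theta\le-\frac12$. Conditioning on the moduli and using (\ref{eq:smallball}), we get
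\[
\Var|\psi_1+\psi_2|\ge c\,\E\min(|\psi_1|^2,|\psi_2|^2)\ge cr_2 .
\]

The second function is $|\psi_1|$, and we may assume that $S>0$. Then $\lambda\ne0$, and since $r_i=\frac1n-\lambda r_i(E_i-E)$, the plane $L$ spanned by $\mathbf 1=(1,\ldots,1)$ and $b$ is also spanned by $\mathbf 1$ and
\[
\frac{r-\bar r\mathbf 1}{r_1-\bar r}=e_1+w,\qquad\text{where}\quad w\perp e_1,\quad w\perp\mathbf 1,\quad|w|\ge S/r_1 .
\]
The distance $d\le1$ from $e_1$ to $L$ therefore satisfies
\[
d^2=\min_{s,t}\big((1-s-t)^2+(n-1)s^2+t^2|w|^2\big)\ge\tfrac13\min(1,S^2/r_1^2).
\]
Under $\nu_E$, the vector $(|\xi_i|^2)_i$ is uniform on $\{p\in\R^n_+\;;\;\sum p_i=n,\ b\cdot p=0\}$. This is the law of independent standard exponentials whose projection onto $L$ is conditioned to equal its mean. On this polytope $p_1=\mathrm{const}+d\,e\cdot p$ for a unit vector $e\perp L$. By (F1) in dimensions $3$ and $2$, the conditional density of $e\cdot p$ is at most $C$.

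It follows that $|\xi_1|^2$ lies in any given interval of length $\eps d$ with $\nu_E$-probability at most $C\eps$. By (\ref{eq:compare}), the $\sigma_E$-probability is at most $C\sqrt\eps$. Since $\E|\xi_1|\le C$, the event $\big||\xi_1|-\E|\xi_1|\big|\le\eps d$ thus has probability at most $1/2$ for a small universal $\eps$. Hence
\[
\Var|\psi_1|=r_1\Var|\xi_1|\ge cr_1d^2\ge c\min(r_1,S^2/r_1).
\]
As (\ref{eq:con}) implies $\Var f\le2D$, the proof is complete. \qed

\subsection{Confirmation of Examples \ref{ex:1} and \ref{ex:2}}\label{subsec:examples}

In Example \ref{ex:1}, equal eigenvalues have equal weights $r_i$, and the weights sum to $1$. So $r_1\le1/d$, and Theorem \ref{thm:intro} applies.

In Example \ref{ex:2}, first note that $E\le(1-\eps)\frac n{n-1}E_n<E_n$. Consider the numbers
\[
r_i(w)=\frac{E+w}{n(E_i+w)},\qquad w>0 .
\]
Their sum tends to $\infty$ as $w\to0$. At $w_0=4E/(\eps n)$ it is at most
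\[
\frac\eps4+\frac1n+(1-\eps)\Big(1+\frac4{\eps n}\Big)<1 .
\]
So the sum equals $1$ for some $w\in(0,w_0)$. With $\lambda=1/(E+w)$ we have $nr_i(w)(1+\lambda(E_i-E))=1$, and summing over $i$ gives $\sum r_i(w)(E_i-E)=0$. Thus the $r_i(w)$ are the weights (\ref{eq:r}).

Now $w<w_0$ gives $r_1\ge\eps/4$, while $r_1\le1$ gives $w\ge E/n$. Consequently $r_2\simeq E/(nE_2+E)$, with constants depending only on $\eps$. Finally $S^2\le\sum_{i\ge2}r_i^2\le r_2$, and Theorems \ref{thm:intro} and \ref{thm:inv} give both assertions.

For $k$ spins, $E_2=1$ and
\[
\frac1{E_*}=2^{-k}\sum_{j=1}^k\binom kj\frac1j=\frac{2+o(1)}k .
\]
The hypotheses therefore hold for large $k$ with $\eps=\frac12-\alpha$, and $\DI\simeq k/2^k$ with constants depending only on $\alpha$.

\end{document}
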